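# Extended Heat-Fluctuation Theorems for Nonlinear and Non-Conservative Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-time heat fluctuations of an overdamped Brownian system, in a stationary or a transient state, for any smooth confining force that is asymptotically homogeneous at large distances. The force may be nonlinear and strongly non-conservative, and it may be dragged through the fluid. We prove a full large deviation principle for the heat. The conventional fluctuation theorem holds up to the mean heat and fails for all larger values. For large heat the fluctuation function has slope $1-\kappa$, where $\kappa\in(0,1]$ is given by a variational problem for closed curves. The plateau found by van Zon and Cohen occurs if and only if the force is conservative at infinity. Their fluctuation function is moreover the optimal lower bound for all undragged systems in this class. For superlinear forces, $\kappa$ also fixes the tail of the heat distribution at every finite time.

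## I. Introduction

The heat that a small driven system gives to its surroundings fluctuates strongly and is sometimes negative. Fluctuation theorems (FTs) quantify how rare such events are. Let $Q_\tau$ be the heat released in a time $\tau$, in units of $k_BT$, and let $\sigma$ be its mean rate. In terms of the distribution $\pi$ of $p=Q_\tau/\sigma\tau$, the fluctuation function is

$$
f(p)=\lim_{\tau\to\infty}\frac1{\sigma\tau}\ln\frac{\pi(p;\tau)}{\pi(-p;\tau)} . \tag{1}
$$

The conventional FT states that $f(p)=p$ [1]. For a particle dragged by a harmonic potential, van Zon and Cohen [2] found instead, in both the stationary and the transient state,

$$
f_{\rm ZC}(p)=\begin{cases}p&0\le p\le1,\\ p-(p-1)^2/4&1\le p\le3,\\ 2&p\ge3.\end{cases} \tag{2}
$$

The cause is the unbounded energy of the particle at the two ends of the time interval.

Three lines of work followed. The first argues that a plateau as in Eq. (2) is general. Bonetto et al. [3] and Baiesi et al. [4] did so by treating the boundary terms as independent of the work, and Nemoto [5] used a boundary-layer analysis. These arguments are not proofs.

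The second line solves linear models [6–9]. Noh and Park [7] found that with a linear rotational force, correlations between heat and energy turn the plateau into a linear increase. Jakšić, Pillet and Shirikyan [9] proved large deviation principles with boundary terms for harmonic networks. These results rest on Gaussian calculations.

The third line treats nonlinear diffusions rigorously. Bertini and Di Gesù [10] considered the work of a bounded non-conservative force. Raquépas [11] allowed Lipschitz non-conservative forces and boundary terms, and obtained a local large deviation principle. Recently Ge [12] proved a full principle for the total entropy production with unbounded drifts. That quantity obeys the conventional FT, and it differs from the heat by exactly the kind of boundary term that produces Eq. (2). To our knowledge, the extended heat FT has remained open for forces that are both nonlinear and non-conservative.

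Here we solve this problem for asymptotically homogeneous forces, with no smallness assumption. The result is

$$
f(p)=\inf_{0\le k<\kappa}\left[(1-k)p+\frac{\Lambda(k)}{\sigma}\right],\qquad p\ge0. \tag{3}
$$

The function $\Lambda$ is a principal eigenvalue. The number $\kappa$ is given by Eq. (13) below and depends only on the force at infinity. We show that $\kappa=1$ exactly when that force is a gradient, and that $f\ge f_{\rm ZC}$ whenever there is no drag.

Section II defines the model. Section III introduces $\kappa$ and proves the large deviation principle. Section IV derives the extended FTs, for infinite and for finite times, and evaluates $\kappa$ for a family of nonlinear forces. Section V is a discussion. Two appendices contain the spectral and probabilistic estimates.

## II. Basic theory

### A. Model

We set $k_BT$ and the friction coefficient to one. A smooth force field $F$ on $\mathbb R^d$ moves through the fluid with a constant velocity $v$, which may be zero. The position relative to the moving field obeys

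$$
dx_t=[F(x_t)-v]\,dt+\sqrt2\,db_t , \tag{4}
$$

with $b_t$ a standard Brownian motion. Since $d$ is arbitrary, $x$ may describe several interacting particles. We make two assumptions.

**(H1)** There are an exponent $m>0$ and a continuous field $F_0$, with $F_0(Rz)=R^mF_0(z)$ for $R>0$, such that $F-F_0=o(|x|^m)$ and $\nabla\cdot F=o(|x|^{2m})$ as $|x|\to\infty$.

**(H2)** There is a $C^1$ function $G$, homogeneous of degree $m+1$, with $G>0$ and $F_0\cdot\nabla G<0$ away from the origin.

Assumption (H2) is equivalent to asymptotic stability of the origin for $\dot z=F_0(z)$ [13]. It implies $|F_0(z)|\ge c|z|^m$. Here and below, $c$ and $C$ are positive constants that may change from line to line.

Every polynomial force whose top-degree part is stable is included. The model of Ref. [2] is $F=-x$.

Baths at different temperatures are included as well. Let $dy_i=-\partial_iU\,dt+\sqrt{2T_i}\,db_i$, where $U$ is a polynomial with positive definite top-degree part $U_0$. In the variables $x_i=y_i/\sqrt{T_i}$ this is Eq. (4) with $v=0$, and (H2) holds with $G=U_0(y)$. The quantity $Q_\tau$ below is then the entropy flow $\sum_iQ_i/T_i$.

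Equation (4) has a unique stationary density $\rho$ (Appendix A). In the stationary case, $j={\rm S}$, the initial density is $\rho_{\rm S}=\rho$. In the transient case, $j={\rm T}$, it is the stationary density $\rho_{\rm T}$ for $v=0$. A subscript $j$ or $x$ on a probability or an average specifies the initial condition. The closed unit ball is denoted by $K$.

### B. Heat fluctuations

The heat is the Stratonovich integral of the force along the displacement relative to the fluid:

$$
Q_\tau=\int_0^\tau F\circ(dx_t+v\,dt)=\int_0^\tau(|F|^2+\nabla\cdot F)\,dt+\sqrt2\int_0^\tau F\cdot db_t . \tag{5}
$$

For $F=-\nabla U$ this is the work minus the change in $U$, as in Ref. [2].

By Itô's formula, averages weighted with $e^{kQ_t}$ evolve with the operator

$$
L_k=\Delta+[(1+2k)F-v]\cdot\nabla+k(1+k)|F|^2+k\,\nabla\cdot F . \tag{6}
$$

Its formal adjoint is obtained by the replacement $(k,v)\to(-1-k,-v)$, the symmetry of Lebowitz and Spohn [1]. For smooth $\psi>0$,

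$$
\frac{L_k\psi}{\psi}=\nabla\cdot\xi+|\xi|^2+(F-v)\cdot\xi+k\,v\cdot F,\qquad \xi=\nabla\ln\psi+kF . \tag{7}
$$

Since a positive local supermartingale is a supermartingale,

$$
L_k\psi\le\mu\psi\quad\Longrightarrow\quad\langle e^{kQ_t}\psi(x_t)\rangle_x\le e^{\mu t}\psi(x). \tag{8}
$$

Time reversal inverts the drag, and a bar will mark quantities belonging to the velocity $-v$. For $\sigma>0$, the precise form of Eq. (1) that we use is

$$
f(p)=\lim_{\delta\to0}\lim_{\tau\to\infty}\frac1{\sigma\tau}\ln\frac{P_j(|Q_\tau/\sigma\tau-p|<\delta)}{\bar P_j(|Q_\tau/\sigma\tau+p|<\delta)} . \tag{9}
$$

The bar can be dropped if $v=0$, or if $F$ is odd (reflect $x\to-x$). We will see that it can also be dropped if $F$ is a gradient.

## III. Analytic approach: excursions to large distances

### A. The exponent $\kappa$

A boundary term of order $\tau$ requires the particle to be far from the origin, where it feels mainly $F_0$. To a Lipschitz curve $\gamma$ we therefore assign a heat and an action,

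$$
h[\gamma]=\int_\gamma F_0\cdot dz,\qquad a[\gamma]=\frac12\int_\gamma\big(|F_0|\,|dz|-F_0\cdot dz\big)\ge0 . \tag{10}
$$

The second is the geometric form of the Freidlin–Wentzell action [14]. For the reversed curve $\gamma^r$,

$$
h[\gamma^r]=-h[\gamma],\qquad a[\gamma^r]=a[\gamma]+h[\gamma]. \tag{11}
$$

Solutions of $\dot z=F_0(z)$ have zero action, and by (H2) they approach the origin. Following one from $z\ne0$ and finishing with a short straight segment gives a curve from $z$ to $0$ that we call a *descent*. For any $\epsilon>0$ it can be chosen so that

$$
a\le\epsilon,\qquad h\ge c_z-2\epsilon . \tag{12}
$$

Here $c_z>0$ is a lower bound for $\int|F_0||dz|$ over all curves from $z$ to $0$.

An *excursion* is a curve $\gamma_1$ from the origin to some point, followed by a curve $\gamma_2$ back to the origin. We define

$$
\kappa=\inf\left\{\frac{a[\gamma_1]+a[\gamma_2]}{h[\gamma_2]}\;:\;h[\gamma_2]>0\right\}. \tag{13}
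$$

Only the heat of the return leg is counted, because the outward leg will take place before the measurement starts. Taking for $\gamma_2$ a descent and $\gamma_1=\gamma_2^r$ shows that $\kappa\le1$.

Appendix B proves that enlarged copies of an excursion occur with the expected probability. Fix an excursion and $\epsilon>0$. There are constants $s_1,s_2$ such that, with $t_i=s_iN^{(1-m)/(1+m)}$, for all large $N$ and all $x\in K$,

$$
P_x\Big(|Q^{(i)}-Nh[\gamma_i]|<\epsilon N\ \text{for }i=1,2;\ \ x_{t_1+t_2}\in K\Big)\ge e^{-N(a[\gamma_1]+a[\gamma_2]+\epsilon)} . \tag{14}
$$

Here $Q^{(1)}$ and $Q^{(2)}$ are the heats released during $[0,t_1]$ and $[t_1,t_1+t_2]$. The bound also holds if the drag is switched on only at time $t_1$. Note that $t_i=o(N)$, since $m>0$.

### B. Dual description of $\kappa$

Upper bounds on probabilities require a description of $\kappa$ by functions. We use the subsolution technique of weak KAM theory [15]. A locally Lipschitz function $\Phi$ is a *subsolution at $k$*, with margin $c_0\ge0$, if almost everywhere

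$$
\big|\nabla\Phi+(k+\tfrac12)F_0\big|\le\tfrac12|F_0|-c_0|z|^m . \tag{15}
$$

This condition is jointly convex in $(k,\Phi,c_0)$. For a $C^1$ subsolution, integration along a curve $\gamma$ from $z$ to $z'$ gives

$$
\Phi(z')-\Phi(z)\le a[\gamma]-k\,h[\gamma]. \tag{16}
$$

Conversely, a finite function that satisfies Eq. (16) on all straight segments is locally Lipschitz, and it is a subsolution with margin zero.

This yields a criterion. Suppose that $\Phi\le V$ are $C^1$ subsolutions at $k$ and at $0$ respectively, both vanishing at the origin. For an excursion with turning point $z$,

$$
k\,h[\gamma_2]-a[\gamma_2]\le\Phi(z)\le V(z)\le a[\gamma_1],\qquad\text{so that}\qquad\kappa\ge k. \tag{17}
$$

Now

$$
|\epsilon\nabla G+\tfrac12F_0|^2=\tfrac14|F_0|^2+\epsilon F_0\cdot\nabla G+\epsilon^2|\nabla G|^2 .
$$

By (H2), for small $\epsilon$ the function $\epsilon G$ is a subsolution at $0$ with positive margin, and hence also at small $k>0$. The choice $\Phi=V=\epsilon G$ shows that $\kappa>0$.

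Next we construct subsolutions at $0$ and at $\kappa$ itself:

$$
V_*(z)=\inf_{\gamma:\,0\to z}a[\gamma],\qquad \Phi_*(z)=\sup_{\gamma:\,z\to0}\big(\kappa h[\gamma]-a[\gamma]\big). \tag{18}
$$

Equation (13) gives $\Phi_*\le V_*$, descents give $\Phi_*\ge0$, and a straight segment gives $V_*\le C|z|^{m+1}$. Concatenation of curves shows that $V_*$ and $\Phi_*$ satisfy Eq. (16) at $k=0$ and $k=\kappa$ respectively.

We can now prove that

$$
\kappa=1\quad\Longleftrightarrow\quad F_0\ \text{is a gradient}. \tag{19}
$$

If $F_0=-\nabla U_0$ with $U_0(0)=0$, then Eq. (17) applies with $\Phi=V=U_0$ and $k=1$.

Conversely, let $\kappa=1$, and let $\gamma$ be a flow line of $F_0$ from $z$ to $z'$. Applying Eq. (16) to $\gamma$ and to $\gamma^r$ gives

$$
\Phi_*(z)\ge\Phi_*(z')+h[\gamma],\qquad V_*(z)\le V_*(z')+h[\gamma].
$$

The non-negative function $V_*-\Phi_*$ therefore cannot decrease along the flow. The flow tends to the origin, where this function vanishes, so $V_*=\Phi_*$.

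By Eq. (15), their common gradient lies in two balls of radius $|F_0|/2$, centered at $-F_0/2$ and $-3F_0/2$. These balls meet only at $-F_0$. Hence $F_0=-\nabla V_*$ almost everywhere, and by continuity everywhere.

### C. The generating function

A smooth function $\Phi$ is called a *weight for $k$* if

$$
|\nabla\Phi|+|\Delta\Phi|\le C(1+|x|)^m,\qquad \big|\nabla\Phi+(k+\tfrac12)F\big|^2-\tfrac14|F|^2\le C-c|x|^{2m}. \tag{20}
$$

This definition does not involve $v$.

A subsolution with positive margin becomes a weight when it is convolved with a smooth probability density supported in $K$. The first bound holds because Eq. (15) gives a gradient of order $|z|^m$. The second holds because $F(x)-F_0(x+y)=o(|x|^m)$, uniformly for $y\in K$.

For every $k\in(-1,\kappa)$ there are a weight $\Phi$ for $k$ and a weight $V$ for $0$ such that

$$
c|x|^{m+1}-C\le\Phi\le V . \tag{21}
$$

For $-1<k\le0$ we smooth $\Phi=V=\epsilon G$, with $\epsilon$ small. For $k=s\kappa$ with $0<s<1$ we smooth

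$$
\Phi=s\Phi_*+(1-s)\epsilon G,\qquad V=sV_*+(1-s)\epsilon G,
$$

whose margins are positive by convexity. If $F_0=-\nabla U_0$, smoothing $(k+\frac12)U_0$ gives a weight for every real $k$, although not necessarily with Eq. (21).

Appendix A draws the following consequences. For every $k$ that has a weight,

$$
\Lambda(k)=\lim_{\tau\to\infty}\frac1\tau\ln\big\langle e^{kQ_\tau}\,\mathbf 1_K(x_\tau)\big\rangle_x \tag{22}
$$

exists, uniformly in $x\in K$. It is convex and analytic in $k$, and $L_k\psi_k=\Lambda(k)\psi_k$ for some smooth $\psi_k>0$. For $-1<k<\kappa$ the full generating function is finite at all times, and

$$
\langle e^{kQ_\tau}\rangle_j\sim C_j(k)\,e^{\tau\Lambda(k)},\qquad 0<C_j(k)<\infty . \tag{23}
$$

Furthermore,

$$
\Lambda(k)=\bar\Lambda(-1-k)\qquad\text{for }-1<k<0 . \tag{24}
$$

Finally, $\rho$ has moments of all orders, and $|\nabla\ln\rho|$ and $|\nabla\ln\psi_k|$ are at most $C(1+|x|)^m$. These facts justify all integrations by parts below.

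Convexity and Eq. (23) give $\Lambda'(0)=\langle Q_\tau\rangle_{\rm S}/\tau=\sigma$. Let $u=F-v-\nabla\ln\rho$ be the current velocity. Stationarity means $\nabla\cdot(\rho u)=0$, so $\rho u$ is orthogonal to gradients. Equation (5) then gives

$$
\sigma=\int\rho\,F\cdot(u+v)=|v|^2+\int\rho|u|^2 . \tag{25}
$$

Thus $\sigma>0$ unless $v=0$ and $F$ is a gradient.

### D. Distribution of heat fluctuations

We now prove that, for both $j={\rm S}$ and $j={\rm T}$, the variable $Q_\tau/\tau$ obeys a large deviation principle on the whole real line, with rate function

$$
I(q)=\sup_{-1<k<\kappa}\,[kq-\Lambda(k)] . \tag{26}
$$

This function is finite and continuous. The upper bound follows from Eq. (23) and Chernoff's inequality. For the lower bound, write $q_k=\Lambda'(k)$. There are three cases.

**(a) $q=q_k$ for some $k\in(-1,\kappa)$.** Weight the paths by $e^{kQ_\tau}\mathbf 1_K(x_\tau)$ and normalize. By Eq. (22), the new scaled cumulant generating function at $s$ is $\Lambda(k+s)-\Lambda(k)$. It is differentiable at $s=0$, so $Q_\tau/\tau$ concentrates at $q_k$. Removing the weight gives, uniformly in $x\in K$,

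$$
P_x\big(|Q_\tau/\tau-q_k|<\delta,\ x_\tau\in K\big)\ge e^{-\tau[I(q_k)+|k|\delta+o(1)]}. \tag{27}
$$

Since $\rho_j$ gives positive mass to $K$, this is the required bound.

**(b) $q<q_k$ for all such $k$.** Take a descent $\gamma_2$ and $\gamma_1=\gamma_2^r$, so that the ratio in Eq. (13) is at most $1+\epsilon$. Put $N=(q_k-q)\tau/h[\gamma_2]$.

Let the particle start in $K$, release heat at rate $q_k$ until time $\tau-t_1$, and be in $K$ at that time. Let it then follow the enlarged curve $\gamma_1$, absorbing the heat $(q_k-q)\tau$. Since $t_1=o(\tau)$, the total heat is $q\tau$ up to an arbitrarily small multiple of $\tau$.

By the Markov property and Eqs. (14) and (27), the exponential cost per unit time is at most

$$
I(q_k)+(1+\epsilon)(q_k-q)\le I(q)+(1+k+\epsilon)(q_k-q),
$$

apart from arbitrarily small errors. Now let $\epsilon\to0$ and $k\to-1$.

**(c) $q>q_k$ for all such $k$.** Take an excursion whose ratio in Eq. (13) is below $\kappa+\epsilon$, and put $N=(q-q_k)\tau/h[\gamma_2]$. We realize $\rho_j$ by running a stationary process at negative times, with drag $v$ for $j={\rm S}$ and without drag for $j={\rm T}$.

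At time $-t_1$ this process is in $K$ with a positive probability that does not depend on $\tau$. Let it follow $\gamma_1$ until time $0$ and $\gamma_2$ until time $t_2$, and then release heat at rate $q_k$. The heat released in $[0,\tau]$ is again close to $q\tau$. The cost per unit time is at most

$$
I(q_k)+(\kappa+\epsilon)(q-q_k)\le I(q)+(\kappa-k+\epsilon)(q-q_k).
$$

Letting $\epsilon\to0$ and $k\to\kappa$ completes the proof.

## IV. Analytic expressions for extended fluctuation theorems

### A. Infinite time

Let $\sigma>0$. By Sec. III D the limits in Eq. (9) exist, and

$$
f(p)=\frac{\bar I(-p\sigma)-I(p\sigma)}{\sigma}.
$$

By Eq. (24), as $k$ runs from $-1$ to $0$, the slope $\Lambda'$ runs from $-\bar\sigma$ to $\sigma$, and $\bar\Lambda'$ runs from $-\sigma$ to $\bar\sigma$. Both $\Lambda$ and $\bar\Lambda$ tend to zero at the two ends.

For $0\le q\le\sigma$, the suprema that define $I(q)$ and $\bar I(-q)$ may therefore be restricted to $-1<k<0$. The substitution $k\to-1-k$ then gives $\bar I(-q)=I(q)+q$. For $q\ge\sigma$, the supremum for $\bar I(-q)$ is approached as $k\to-1$, so $\bar I(-q)=q$. Together these relations prove Eq. (3).

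Since $\Lambda$ is analytic, convex and not affine, $\Lambda'$ is strictly increasing. Define $k(p)$ by $\Lambda'(k)=p\sigma$, and put $p^*=\Lambda'(\kappa^-)/\sigma\in(1,\infty]$. The extended FT reads

$$
f(p)=\begin{cases}p&0\le p\le1,\\[2pt] [1-k(p)]\,p+\Lambda(k(p))/\sigma&1\le p<p^*,\\[2pt] (1-\kappa)\,p+\Lambda(\kappa^-)/\sigma&p\ge p^*.\end{cases} \tag{28}
$$

In the middle range, $f'(p)=1-k(p)$ decreases strictly from $1$ to $1-\kappa$. Hence *the conventional FT holds for $p\le1$ and fails for every $p>1$.*

If $F_0$ is a gradient, then $\kappa=1$ and $\Lambda$ is analytic on all of $\mathbb R$. So $p^*$ is finite, and $f=\Lambda(1)/\sigma$ beyond it. Otherwise Eq. (19) gives $\kappa<1$, and $f(p)\ge(1-\kappa)p$ is unbounded. Hence *there is a plateau if and only if the force is conservative at infinity.*

As a check, take a dragged potential, $F=-\nabla U$. Then $F_0=-\nabla U_0$ and $U=U_0+o(|x|^{m+1})$, where $U_0\ge c|x|^{m+1}$ because $U_0$ decreases along the flow of $F_0$. The function $\psi=e^{k(U-v\cdot x)}$ has $\xi=-kv$, so Eq. (7) gives $L_k\psi=|v|^2k(1+k)\psi$.

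With the weight $\Phi$ obtained from $(k+\frac12)U_0$, we have $e^{-\Phi}\psi=e^{-U_0/2+o(|x|^{m+1})}$. Appendix A then identifies $\psi$ as the principal eigenfunction. Thus $\Lambda=\bar\Lambda=|v|^2k(1+k)$, and Eq. (28) becomes Eq. (2), as anticipated in Refs. [4,5].

### B. The van Zon–Cohen function as a lower bound

Let $v=0$, so that the system is driven by the non-conservative part of $F$. Take $\psi=\psi_k$ in Eq. (7), multiply by $\rho$ and integrate. This gives

$$
\Lambda(k)=\int\rho\,(|\xi|^2+u\cdot\xi).
$$

Since $\rho u$ is orthogonal to gradients, $\int\rho\,u\cdot\xi=k\int\rho\,u\cdot F=k\sigma$. Therefore

$$
\Lambda(k)=\sigma k(1+k)+\int\rho\,|\xi-ku|^2 . \tag{29}
$$

The inequality $\Lambda\ge\sigma k(1+k)$ is the known parabolic bound behind the thermodynamic uncertainty relation [16]. Now observe that

$$
f_{\rm ZC}(p)=\min_{0\le k\le1}\,[(1-k)p+k(1+k)].
$$

Comparing with Eq. (3) and using $\kappa\le1$, we obtain

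$$
f_{\rm ZC}(p)\le f(p)\le p\qquad(v=0,\ p\ge0). \tag{30}
$$

In particular, every plateau has height at least $2$.

Suppose that $f(p)=f_{\rm ZC}(p)$ for one value $p>1$. A minimizing sequence in Eq. (3) must then converge to $k_p=\min\{1,(p-1)/2\}>0$, and the integral in Eq. (29) must tend to zero along it. So $\xi\to k_pu$ locally in $L^2$, and we can pass to the limit in Eq. (7) in the sense of distributions. Using $\nabla\cdot u=-u\cdot\nabla\ln\rho$, we find

$$
\sigma k_p(1+k_p)=k_p(1+k_p)|u|^2 .
$$

Hence $|u|$ is constant.

For the converse, suppose first only that $u$ is bounded. Then $F_0$ is a locally uniform limit of gradients, so $\kappa=1$. The function $\psi=\rho^{-k}$ has $\xi=ku$ and satisfies $L_k\psi=k(1+k)|u|^2\psi$. Equations (8) and (22) give

$$
\Lambda(k)\le k(1+k)\sup|u|^2\qquad(k\ge0). \tag{31}
$$

If $|u|$ is constant, Eqs. (29) and (31) give $f=f_{\rm ZC}$. Thus *either $|u|$ is constant and $f=f_{\rm ZC}$, or $f(p)>f_{\rm ZC}(p)$ for every $p>1$.*

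The lower bound in Eq. (30) cannot be improved. In the plane, let $J$ be the rotation by $\pi/2$, and take

$$
F=-\frac{x}{L^2}+g(|x|)\frac{Jx}{|x|}.
$$

Here $g$ is smooth, $0\le g\le1$, and $g$ vanishes near $0$ and equals $1$ for $|x|\ge1$. Then $\rho\propto e^{-|x|^2/2L^2}$ and $|u|=g$, so $\sigma\to1$ as $L\to\infty$. By Eq. (31), $f\le f_{\rm ZC}+2(\sigma^{-1}-1)$, and $f$ converges uniformly to $f_{\rm ZC}$.

### C. Finite time

For $m>1$ the durations $t_i$ in Eq. (14) tend to zero as $N\to\infty$. The excursions then fit into any time interval, and for every fixed $\tau>0$,

$$
\lim_{y\to\infty}\frac{\ln P_j(Q_\tau>y)}{y}=-\kappa,\qquad \lim_{y\to\infty}\frac{\ln P_j(Q_\tau<-y)}{y}=-1 . \tag{32}
$$

The upper bounds hold because $\langle e^{kQ_\tau}\rangle_j$ is finite for $-1<k<\kappa$.

For the first lower bound, use the excursion of case (c) with $Nh[\gamma_2]$ slightly larger than $y$. Since $L_{-1/2}1\le C$, Eq. (8) gives $\langle e^{-Q_t/2}\rangle_x\le e^{Ct}$. So the heat released after time $t_2$ exceeds a fixed negative constant with probability at least $1/2$.

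For the second, note that with positive probability the particle stays in $K$ throughout $[0,\tau]$ while $|Q_t|$ stays below a fixed constant. Impose this until time $\tau-t_1$, and then append the climb of case (b).

The logarithm of the ratio of the two tails in Eq. (32) thus grows as $(1-\kappa)y$ at all times. The condition $m>1$ is needed: in the harmonic model the singularities of the generating function depend on $\tau$ [2].

### D. An explicit family

Let $d$ be even and let $J$ be an antisymmetric orthogonal matrix. Let $U_0$ be any $C^1$ function that is homogeneous of degree $m+1$ and positive away from the origin. Consider

$$
F_0=-\nabla U_0+\omega J\nabla U_0,\qquad \omega=\tan\theta,\quad0\le\theta<\pi/2 .
$$

Assumption (H2) holds with $G=U_0$.

The function $V=U_0$ is a subsolution at $0$. The function $\Phi=sU_0$ is a subsolution at $k$ if

$$
(k+\tfrac12-s)^2+(k+\tfrac12)^2\omega^2\le\tfrac14(1+\omega^2).
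$$

For $\theta\le\pi/6$ this holds with $s=1$ and $k=\cos2\theta$. For $\theta\ge\pi/6$ it holds with $s=k+\frac12=1/(2\sin\theta)\le1$. By Eq. (17), these values of $k$ are lower bounds for $\kappa$.

For an upper bound, go out along flow lines of $\nabla U_0+\omega J\nabla U_0$. Return along those of $-\nabla U_0+\tan\chi\,J\nabla U_0$, and close both curves near the origin by negligible segments. Per unit change of $U_0$,

$$
a[\gamma_1]=1,\qquad h[\gamma_2]=1+\tan\theta\tan\chi,\qquad a[\gamma_2]=\tfrac12\big(\sec\theta\sec\chi-h[\gamma_2]\big).
$$

The ratio in Eq. (13) is therefore

$$
\frac{1+2\cos\theta\cos\chi}{2\cos(\chi-\theta)}-\frac12 .
$$

Choosing $\chi=3\theta$ for $\theta<\pi/6$, and $\chi\to\pi/2$ otherwise, reproduces the lower bounds. Hence

$$
\kappa=\begin{cases}\dfrac{1-\omega^2}{1+\omega^2}&\omega^2\le\frac13,\\[10pt] \dfrac{\sqrt{1+\omega^{-2}}-1}{2}&\omega^2\ge\frac13.\end{cases} \tag{33}
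$$

The isotropic harmonic case is the linear model solved in Refs. [7,8]. Equation (33) shows that its tail exponent is unchanged by the degree and shape of $U_0$, by all lower-order forces, and by the drag.

## V. Discussion

1. The heat rate function has two ingredients. The eigenvalue $\Lambda(k)$ depends on the entire force field and describes the interior of the time interval. The cutoffs $-1$ and $\kappa$ describe its two ends and depend only on $F_0$.

2. The two ends behave differently. Climbing a reversed flow line costs exactly the heat that it absorbs, which gives the cutoff $-1$ for every force. A particle that starts far away can instead collect extra heat from a circulating force on its way in. This is why $\kappa<1$ when $F_0$ is not a gradient. Arguments that treat the boundary terms as independent of the work [3,4] do not capture this effect.

3. The plateau survives every perturbation of lower order than the trap, although its height may change. An arbitrarily weak circulation of the same order as the trap destroys it.

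4. In the example with several temperatures in Sec. II A, $F_0$ is a gradient exactly when $(T_i-T_l)\,\partial_i\partial_lU_0=0$ for all $i$ and $l$. Quartically pinned particles at different temperatures therefore show a plateau when they are coupled harmonically, and none when the coupling is quartic.

5. Equation (30) gives the function of van Zon and Cohen a meaning beyond their model. Among undragged systems of the present class, it is the largest possible departure from the conventional FT. We do not claim this bound when drag and non-conservative forces act together, although Eq. (28) holds in that case too.

6. Our statements concern probabilities of intervals on the exponential scale. They do not give densities, or the finite-time prefactors computed for the harmonic trap in Ref. [2]. Inertia, and forces that grow with different powers in different directions, are not covered.

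## Appendix A: The principal eigenvalue

Weighted spectral methods for such generators also appear in Refs. [11,12]. What is specific here is the choice of weights, which reaches all $k<\kappa$.

Let $\Phi$ be a weight for $k$. Conjugation by $e^\Phi$ turns $L_k$ into $\Delta+\beta\cdot\nabla+\mathcal U$, where

$$
\beta=2\nabla\Phi+(1+2k)F-v,
$$

$$
\mathcal U=\big|\nabla\Phi+(k+\tfrac12)F\big|^2-\tfrac14|F|^2+\Delta\Phi-v\cdot\nabla\Phi+k\nabla\cdot F .
$$

By (H1) and Eq. (20),

$$
|\beta|^2+|\mathcal U|\le C(1+|x|)^{2m},\qquad \mathcal U-\tfrac12\nabla\cdot\beta\le C-c|x|^{2m}.
$$

Let $\mathcal V=\{\phi\in H^1:|x|^m\phi\in L^2\}$. This space embeds compactly in $L^2$, and $C_c^\infty$ is dense in it. The form

$$
\mathcal E(\phi)=\int\big[|\nabla\phi|^2-\bar\phi\,\beta\cdot\nabla\phi-\mathcal U|\phi|^2\big],
$$

where the bar is complex conjugation, is bounded on $\mathcal V$. Integration by parts gives ${\rm Re}\,\mathcal E(\phi)\ge c\|\phi\|_{\mathcal V}^2-C\|\phi\|_2^2$. The form is thus closed and sectorial, and it generates a compact holomorphic semigroup $\mathcal T_t$ on $L^2$ [17].

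For the weight $V$ of Eq. (21), the same computation gives $L_0e^V\le Ce^V$. Hence the process does not explode. We claim that, for $\phi\ge0$,

$$
(\mathcal T_t\phi)(x)=e^{-\Phi(x)}\big\langle e^{kQ_t}e^{\Phi(x_t)}\phi(x_t)\big\rangle_x . \tag{A1}
$$

With absorption at the boundary of a ball, this is the Feynman–Kac formula. The spaces $H_0^1$ of increasing balls have a dense union in $\mathcal V$. So the absorbed resolvents, and hence the semigroups, converge strongly. The right-hand sides converge monotonically, which proves Eq. (A1). It also shows that $\mathcal T_t$ has a strictly positive kernel.

We now use Jentzsch's theorem [18]. A compact operator on $L^2$ with a strictly positive kernel has a positive, algebraically simple eigenvalue that exceeds all others in modulus. The corresponding right and left eigenfunctions are positive. Writing this eigenvalue of $\mathcal T_1$ as $e^{\Lambda}$, we obtain

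$$
e^{-\Lambda t}\,\mathcal T_t\to|\phi_k\rangle\langle\phi_k^*|\quad\text{in norm}. \tag{A2}
$$

We put $\psi_k=e^\Phi\phi_k$. Suppose that $\psi>0$ solves $L_k\psi=\mu\psi$ with $e^{-\Phi}\psi\in\mathcal V$. Pairing with $\phi_k^*$ then shows that $\mu=\Lambda$, as used in Sec. IV A.

The function $\nu(t,x)=\langle e^{kQ_t}\mathbf 1_K(x_t)\rangle_x$ is a positive solution of $\partial_t\nu=L_k\nu$. By Eq. (A2), $\int_K\nu(t,x)\,dx\sim Ce^{\Lambda t}$. For $t\ge2$ and $x\in K$, the parabolic Harnack inequality [19] gives

$$
c\int_K\nu(t-1,\cdot)\le\nu(t,x)\le C\int_K\nu(t+1,\cdot).
$$

This proves Eq. (22). It also shows that $\Lambda$ is convex and independent of the weight.

A weight for $k$ is also a weight for nearby values, and $\mathcal E$ is a polynomial in $k$ on the fixed domain $\mathcal V$. An isolated simple eigenvalue of such a family continues analytically and remains the only one nearby [17]. Being convex, $\Lambda$ is continuous, so it coincides with this analytic branch.

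The absorbed semigroups for $(k,v)$ and $(-1-k,-v)$ are mutually adjoint. Hence $\int_K\nu(t,x)\,dx$ is the same for both, which proves Eq. (24).

Next take $k=0$ and the weight $V$. Then $\mathcal T_te^{-V}=e^{-V}$, so $\Lambda(0)=0$, and $\rho\propto e^{-V}\phi_0^*$ is a stationary density. It is unique because the transition density is positive. In particular $\rho e^V\in L^2$, and $\rho$ has moments of all orders. Since weights do not depend on $v$, the same is true of $\rho_{\rm T}$.

For $-1<k<\kappa$, Eq. (21) now shows that $\rho_je^\Phi$ and $e^{-\Phi}$ both lie in $L^2$. Therefore

$$
\langle e^{kQ_\tau}\rangle_j=\int\rho_je^\Phi\,\mathcal T_\tau e^{-\Phi}
$$

is finite, and Eq. (23) follows from Eq. (A2).

Finally, rescale the ball of radius $(1+|x|)^{-m}$ around $x$ to unit size. The equations for $\psi_k$ and $\rho$ then have the Laplacian as principal part, and their lower-order coefficients are bounded uniformly in $x$. The elliptic Harnack inequality and the interior gradient estimate [19] give the stated bounds on $\nabla\ln\psi_k$ and $\nabla\ln\rho$.

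## Appendix B: Probability of an excursion

We prove Eq. (14) by the change of measure of Freidlin–Wentzell theory [14]. The drag may be any deterministic function $v_t$ with $|v_t|\le|v|$.

Traverse the excursion $\gamma$ with speed $|F_0|+\eta_0$, and let $s_1$ and $s_2$ be the finite durations of its two legs. Expanding the square gives

$$
A\equiv\frac14\int|\dot\gamma-F_0(\gamma)|^2ds\le a[\gamma_1]+a[\gamma_2]+\frac{\eta_0}{4}\,{\rm length}(\gamma).
$$

Fix $\eta_0$ so that the last term is below $\epsilon/2$.

Put $R=N^{1/(m+1)}$ and $\varphi_t=R\gamma(R^{m-1}t)$, for $0\le t\le t_*=t_1+t_2=(s_1+s_2)R^{1-m}$. Let $\tilde P$ be the law under which

$$
x_t=x+\varphi_t+\sqrt2\,\tilde b_t ,
$$

with $\tilde b$ a Brownian motion. On paths that stay in a bounded set, Girsanov's formula gives

$$
\ln\frac{dP_x}{d\tilde P}=\frac1{\sqrt2}\int Y\cdot d\tilde b-\frac14\int|Y|^2dt,\qquad Y=F(x_t)-v_t-\dot\varphi_t . \tag{B1}
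$$

The heat on either leg is

$$
Q^{(i)}=\int F\cdot\dot\varphi\,dt+\sqrt2\int F\cdot d\tilde b+\int(\nabla\cdot F+v_t\cdot F)\,dt . \tag{B2}
$$

Consider the tube $\sup_{t\le t_*}|\tilde b_t|\le\eta R$. By (H1), $R^{-m}F(Rz)\to F_0(z)$ uniformly on bounded sets. Inside the tube, $R^{-m}F(x_t)$ is therefore uniformly close to $F_0(\gamma(R^{m-1}t))$, with an error that vanishes as $R\to\infty$ and then $\eta\to0$.

Since $R^{2m}t_*$ is proportional to $N$, for small $\eta$ and large $N$ we have inside the tube

$$
\Big|\frac14\int|Y|^2dt-NA\Big|<\frac{\epsilon N}8,\qquad \Big|\int F\cdot\dot\varphi\,dt-Nh[\gamma_i]\Big|<\frac{\epsilon N}8 .
$$

The last integral in Eq. (B2) is $o(N)$, again by (H1).

Stop the three stochastic integrals in Eqs. (B1) and (B2) when the path leaves the tube. Their quadratic variations are then at most $CN$. By the exponential martingale inequality, each exceeds $\epsilon N/8$ in modulus with $\tilde P$-probability at most $2e^{-cN}$. The tube is left with probability at most $Ce^{-cN}$, because $R^2/t_*$ is proportional to $N$.

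On the other hand, $\varphi_{t_*}=0$. Uniformly in $x\in K$, this gives

$$
\tilde P(x_{t_*}\in K)\ge c\min\{1,t_*^{-d/2}\},
$$

which decays at most as a power of $N$.

So with $\tilde P$-probability $e^{-o(N)}$, the path stays in the tube, ends in $K$, and has all three stochastic integrals below $\epsilon N/8$ in modulus. On this event the conditions in Eq. (14) hold, and $dP_x/d\tilde P\ge e^{-N(A+\epsilon/4)}$. This proves Eq. (14).
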